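\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\SOL}{\Sol^{\bullet}}
\newcommand{\FRP}{\mathrm{FRP}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\QCrys}{\mathrm{QCrys}}
\newcommand{\IndCrys}{\mathrm{IndCrys}}
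\newcommand{\fp}{\mathrm{fp}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bV}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ver}{\mathsf V}
\newcommand{\ul}{\underline}

\title[Quasi-coherent Cartier crystals and unipotent complexes]{Quasi-coherent Cartier crystals and unipotent $p$-torsion complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 13A35, 14F20}
\keywords{Cartier modules, Riemann--Hilbert correspondence, relatively perfect site, unipotent groups}

\begin{document}

\begin{abstract}
On a Noetherian $F$-finite scheme, we embed the unbounded derived category of all quasi-coherent Cartier crystals into the derived category of Kato's flat and relatively perfect site, and we determine the image. This extends the theorem of Baudin and R\"ulling for bounded complexes of coherent crystals. Finitely presented crystals correspond to Kato's category $D_0$, which we show to be stable under truncation. Without $F$-finiteness, derived full faithfulness fails already for coherent crystals over a field.
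\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riemann--Hilbert correspondence in characteristic $p$ describes constructible \'etale $p$-torsion sheaves in terms of modules with a Frobenius action \cite{EK04,BP09,BL19}. Baudin and R\"ulling \cite{BR26} recently found its counterpart for the Cartier modules $(L,\kappa)$ of \cite{BB11}. Here the \'etale site has to be replaced by Kato's flat and relatively perfect site $X_{\FRP}$. For $X$ Noetherian and $F$-finite, they prove that $\Sol(L)=\ker(\kappa-1)$ embeds the bounded derived category of \emph{coherent} Cartier crystals into $D^b(X_{\FRP})$, and that the image consists of the dual-constructible complexes.

Their proof of fullness goes through Grothendieck duality and therefore needs coherence. For ind-coherent crystals they obtain faithfulness. Our purpose is to remove all finiteness and boundedness conditions on the crystals. The kernel of $\kappa-1$ vanishes on free Cartier modules, so we keep the cokernel as well and use the \emph{solution complex}
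\[ \SOL(L)=\bigl[\,\ul L\xrightarrow{\ \kappa-1\ }\ul L\,\bigr], \]
placed in degrees $0$ and $1$, where $\ul L$ is the sheaf on $X_{\FRP}$ defined by $L$. For coherent $L$ it is quasi-isomorphic to $\Sol(L)$. As in \cite{BR26}, modules live on $W_nX$ and sheaves have coefficients in $\Lambda=W_n(\bF_q)$.

Call a sheaf on $X_{\FRP}$ \emph{unipotent} if it is the kernel of a $\Lambda$-linear morphism $\ul M\to\ul N$ with $M$ and $N$ coherent. The morphism need not be $W_n\cO$-linear. Call a sheaf \emph{ind-unipotent} if it is a filtered colimit of unipotent sheaves. Our main result is the following.

\begin{thmletter}[Theorems \ref{thm:ff} and \ref{thm:image}]\label{A}
Let $X$ be a Noetherian $F$-finite $\bF_q$-scheme, and let $\QCrys_X$ be the category of all quasi-coherent Cartier crystals on $W_nX$. Then
\[ \SOL\colon D(\QCrys_X)\longrightarrow D(X_{\FRP}) \]
is fully faithful on the unbounded derived category. A complex lies in its essential image if and only if all its cohomology sheaves are ind-unipotent.
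\end{thmletter}

Neither separatedness nor a dualizing complex is used. To find the image we study the triangulated subcategory $D_0(X)\subset D(X_{\FRP})$ generated by the coherent sheaves, on which Kato's duality takes place \cite{Kat86,Kat87}. It contains both the constructible and the dual-constructible complexes. It is pointed out in \cite[\S4.1]{BR26} that it was unclear whether $D_0(X)$ carries any $t$-structure. The next theorem identifies this category and gives it two.

\begin{thmletter}[Theorem \ref{thm:D0}]\label{B}
Let $X$ be as above. The finitely presented Cartier crystals form an abelian category $\Crys^{\fp}_X$, and $\SOL$ induces an equivalence
\[ D^b(\Crys^{\fp}_X)\xrightarrow{\ \simeq\ }D_0(X). \]
A bounded complex belongs to $D_0(X)$ if and only if its cohomology sheaves are unipotent. In particular, the standard $t$-structure restricts to $D_0(X)$, and unipotent sheaves are closed under kernels, cokernels and extensions.
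\end{thmletter}

Specializing Theorem \ref{A} recovers the full faithfulness proved in \cite{BR26} and settles the ind-coherent case.

\begin{corletter}[Corollary \ref{cor:ind}]\label{C}
The fixed point functor $\Sol$ is fully faithful on the category $\IndCrys_X$ of ind-coherent crystals, on $D^b(\IndCrys_X)$, and on the bounded derived category $D^b(\Crys_X)$ of coherent crystals.
\end{corletter}

One may finally ask whether $F$-finiteness can be dropped too. It cannot.

\begin{thmletter}[Theorem \ref{thm:counter}]\label{D}
For $k=\bF_p(t_1,t_2,\dots)$, the functor $\Sol\colon D^b(\Crys_k)\to D(k_{\FRP})$ on coherent crystals is not full.
\end{thmletter}

The failure occurs in $\Ext^1$. We do not know whether $\Sol$ remains fully faithful on the abelian category of coherent crystals over an arbitrary Noetherian $\bF_p$-scheme.

Besides \cite{BR26}, the closest earlier results are the following. Over a perfect ring, Mathew \cite{Mat22} deduces from Breen's vanishing theorem \cite{Bre81} an embedding of all perfect Frobenius modules into sheaves on the perfect site. This covers the full faithfulness in Theorem \ref{A} when $X$ is the spectrum of a perfect field. He also embeds bounded complexes of unit $R[F]$-modules contravariantly into the big \'etale site, using a compact projective generator. Our treatment of regular affine schemes follows this strategy, together with Kato's extension of Breen's theorem \cite[\S2]{Kat86}. Over a field with a finite $p$-basis, Suzuki \cite[\S3]{Suz22}, building on \cite[\S8]{BS24}, describes $D_0$ by relatively perfect unipotent groups. The second half of Theorem \ref{B} extends this description to arbitrary $X$, and explains our terminology.

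For full faithfulness, we pass from the regular affine case to general $X$ by a version of Kashiwara's equivalence and by gluing. The description of the image rests on Proposition \ref{prop:torsion}. It cuts a finitely presented Cartier module into a finitely presented submodule on which $\kappa-1$ is surjective and a quotient on which it is injective. For coherent modules it reduces to Gabber's stabilization lemma \cite[Lemma 13.1]{Gab04} and the surjectivity of $\kappa-1$ proved in \cite[\S3.3]{BR26}.

\subsection{Notation}
\begin{enumerate}
\item We fix a prime $p$ and integers $n,r\ge1$, and put $q=p^r$ and $\Lambda=W_n(\bF_q)$. The $r$-th power of the Frobenius of $W_n$ is denoted by $\sigma$, and the Verschiebung by $\Ver$.
\item Until Section \ref{sec:counter}, $X$ is a Noetherian $F$-finite $\bF_q$-scheme. Then $W_nX$ is Noetherian and $\sigma$ is finite. A (quasi-)coherent sheaf always means one on $W_nX$.
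\item Sheaves on $X_{\FRP}$ are sheaves of $\Lambda$-modules, and $D(X_{\FRP})$ is their unbounded derived category. The size of big sites is bounded in the usual way.
\end{enumerate}

\section{Sheaves on the flat and relatively perfect site}

\subsection{Recollections}

The site $X_{\FRP}$ consists of the flat $X$-schemes whose relative Frobenius is an isomorphism, with the \'etale topology. For such a scheme $g\colon V\to X$, the morphism $W_nV\to W_nX$ is flat. Its squares with $\sigma$ and with the inclusions $V\subset W_nV$, $X\subset W_nX$ are cartesian (\cite[Lemma 2]{Kat82}, see also \cite[\S2]{BS24}). Hence $W_n(V\times_XZ)=W_nV\times_{W_nX}W_nZ$ for closed $Z\subset X$: both sides are flat over $W_nZ$ and they agree over $Z$.

A quasi-coherent sheaf $M$ defines a sheaf $\ul M\colon V\mapsto\Gamma(W_nV,g^*M)$, which has no higher cohomology on affine $V$. The functor $M\mapsto\ul M$ is exact and commutes with colimits. The rule $m\otimes s\mapsto m\otimes\sigma(s)$ gives a natural $\Lambda$-linear identification
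\begin{equation}\label{eq:id}
\ul{\sigma_*M}=\ul M.
\end{equation}
If $i\colon X\to Y$ is a closed immersion into a regular Noetherian $F$-finite scheme, then $i_*$ is exact, and it is fully faithful as a functor $D(X_{\FRP})\to D(Y_{\FRP})$ (\cite[Lemma 2.2]{Kat87}, \cite[\S2]{BR26}).

We handle unbounded complexes with the following lemma.

\begin{lemma}\label{lem:post}
Let $K\in D(X_{\FRP})$, let $\cG$ be a sheaf, and let $d\geq0$. Suppose that $H^a(V,\cH^bK)$ and $\Ext^a(\cG,\cH^bK)$ vanish for all $a>d$, all $b$ and all affine $V$. Then $\Hom(\cG,(\tau_{\le b}K)[i])=0$ for $i>b+d$.
\end{lemma}
\begin{proof}
The first vanishing implies $\tau_{\le b}K=R\lim_m\tau_{\ge-m}\tau_{\le b}K$, see \cite[Cohomology on Sites, Derived and homotopy limits]{Sta}. By the second, the groups $\Hom(\cG,(\tau_{\ge-m}\tau_{\le b}K)[i])$ are eventually constant in $m$ for each $i$, and zero for $i>b+d$. The Milnor sequence concludes.
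\end{proof}

Taking $d=0$ and $\cG$ free on $V$, we get for every complex $N$ of quasi-coherent sheaves
\begin{equation}\label{eq:aff}
R\Gamma(V,\ul N)=\ul N(V)\qquad(V\text{ affine}).
\end{equation}

\subsection{Extensions of the additive group}\label{sec:breen}

In this subsection $P$ is a regular Noetherian $\bF_q$-algebra with a finite $p$-basis $t_1,\dots,t_d$, and $Y=\Spec P$. Then $P$ is relatively perfect over $P_0=\bF_q[t_1,\dots,t_d]$, and hence flat over it \cite[Proposition 5.2]{Kat86}. Since $W_nP$ is usually not flat over $\Lambda$, we replace it by a Cohen subring.

\begin{construction}\label{constr:B}
Embed $B_0=\Lambda[t_1,\dots,t_d]$ in $W_nP_0$ by $t_i\mapsto[t_i]$. This subring is stable under $\sigma$, and it contains $\sigma^n(W_nP_0)$, as one sees on the additive generators $\Ver^i[at^\alpha]$. For $\Spec S\in Y_{\FRP}$ put
\[ B(S)=B_0\otimes_{\sigma^n,\,W_nP_0}W_nS,\qquad B=B(P). \]
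The ring $B(S)$ is flat over $B_0$, and $b\otimes w\mapsto b\,\sigma^n(w)$ induces an isomorphism $W_nP_0\otimes_{B_0}B(S)\cong W_nS$. So $B(S)$ is a $\sigma$-stable subring of $W_nS$ containing $\sigma^n(W_nS)$. It is flat over $\Lambda$, and
\[ B(S)/p=S,\qquad W_nP\otimes_BB(S)=W_nS. \]
In particular $B$ is Noetherian and $W_nP$ is finite over $B$. Reducing modulo $p$, we see that $\sigma\colon B\to B$ is finite free, that $B\to B(S)$ is flat, and that the square formed by $B\to B(S)$ and $\sigma$ is cocartesian.

For a $B$-module $N$ put $\ul N(S)=N\otimes_BB(S)$. For $W_nP$-modules this agrees with the previous definition. Filtering by the $p^iN$ shows that $\ul N$ is a sheaf without higher cohomology on affines. Both \eqref{eq:id} and \eqref{eq:aff} hold for $B$-modules.
\end{construction}

We use two known results.
\begin{itemize}
\item[(i)] The identity functor on $\bF_q$-vector spaces has a left resolution by finite direct sums of the functors $W\mapsto\bF_q[W^m]$ (\cite{FLS94}; this also follows from the noetherianity theorem of \cite{SS17}). Its differentials are linear combinations of maps given by matrices over $\bF_q$.
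\item[(ii)] For \'etale sheaves of $\bF_p$-vector spaces on the category of perfect $\bF_q$-schemes, $\Ext^i(\bG_a,\bG_a)=0$ for $i>0$ (\cite{Bre81}, see also \cite{Mat22}).
\end{itemize}
Statement (ii) also holds for sheaves of $\bF_q$-vector spaces, because $\bG_a$ is a direct summand of $\bF_q\otimes_{\bF_p}\bG_a$. The next proposition is a version with coefficients of the computation in \cite[\S2]{Kat86}.

\begin{proposition}\label{prop:breen}
For every $B$-module $N$, we have $\Ext^i(\ul B,\ul N)=0$ for $i>0$, and the map
\[ \varinjlim_e\ \bigoplus_{k\ge0}\Hom_B(\sigma^e_*B,\sigma^k_*N)\longrightarrow\Hom(\ul B,\ul N),\qquad f\longmapsto\ul f, \]
is bijective. Here the transition maps are $f\mapsto\sigma_*f$, and we use \eqref{eq:id}.
\end{proposition}
\begin{proof}
The left side is exact in $N$, so we may assume $pN=0$. As $\ul B$ is flat over $\Lambda$ with reduction $\cO$, we have to compute $\Ext^i_{\bF_q}(\cO,\ul N)$.

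Let $\bV_e$ be the vector group over $P$ with $\bV_e(S)=\sigma^e_*P\otimes_PS$. The maps $\bV_{e+1}\to\bV_e$, $x\otimes s\mapsto x\otimes s^q$, are bijective on relatively perfect algebras. Their limit $\bV_\infty$ is the relative perfection of $\bG_a$ \cite[Proposition 1.4]{Kat86}. It is an affine object of $Y_{\FRP}$ and represents $\cO$.

For an affine scheme in $\bF_q$-vector spaces $\bV$, let $C(\bV)$ be the cochain complex obtained from (i) by replacing $\bF_q[W^m]$ with $\Gamma(\bV^m,\cO)$. Since $\ul N$ is acyclic on the $\bV_\infty^m$,
\[ \Ext^i_{\bF_q}(\cO,\ul N)=H^i\bigl(N\otimes_PC(\bV_\infty)\bigr)=N\otimes_PH^i\bigl(C(\bV_\infty)\bigr). \]
The second equality holds because $C(\bV_\infty)=\varinjlim C(\bV_e)$, and each $C(\bV_e)$ is the base change of a complex $C(\bG^m_{a,\bF_q})$ over the field $\bF_q$.

Let $i>0$ and $H=H^i(C(\bV_\infty))$. The $q$-th power map acts on all these complexes. The same computation on the perfect site, together with (ii), shows that it acts locally nilpotently on $H^i(C(\bG^m_{a,\bF_q}))$. Hence it acts locally nilpotently on $H$. On the other hand, its linearization $\sigma^*C(\bV_\infty)\to C(\bV_\infty)$ is an isomorphism by relative perfectness. As $\sigma$ is faithfully flat on $P$, it therefore acts injectively on $H$. Thus $H=0$.

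Finally, $H^0(C(\bG_{a,\bF_q}^m))$ has as basis the $q^k$-th powers of the coordinates, $k\ge0$. Therefore $N\otimes_PH^0(C(\bV_e))=\bigoplus_k\Hom_P(\sigma^e_*P,\sigma^k_*N)$, where $f$ in the $k$-th summand stands for $x\otimes s\mapsto f(x)\otimes s^{q^k}$. Passing to the colimit gives the asserted bijection.
\end{proof}

\section{Cartier modules and their solution complexes}

\subsection{First definitions}\label{sec:defs}

A \emph{Cartier module} is a quasi-coherent sheaf $L$ with a linear map $\kappa\colon\sigma_*L\to L$. Thus $a\kappa(x)=\kappa(\sigma(a)x)$ for local sections. Cartier modules form a Grothendieck category $\Cart_X$. For a quasi-coherent subsheaf $M\subset L$, we write $\kappa^eM$ for the image of $\sigma^e_*M$ in $L$. It is coherent if $M$ is.

We call $L$ \emph{locally nilpotent} if each coherent $M\subset L$ satisfies $\kappa^eM=0$ for some $e$. Such modules form a localizing subcategory, and $\QCrys_X$ is the quotient. The quotient functor has a right adjoint $\iota\colon\QCrys_X\to\Cart_X$. A \emph{nil-isomorphism} is a morphism with locally nilpotent kernel and cokernel. The full subcategories $\Crys_X\subset\IndCrys_X\subset\QCrys_X$ consist of the images of the coherent Cartier modules and of their unions, the ind-coherent modules.

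\begin{construction}
By \eqref{eq:id}, $\kappa$ defines an endomorphism of $\ul L$. For a complex $L$ of Cartier modules, let $\SOL(L)$ be the total complex of $\kappa-1\colon\ul L\to\ul L$. For a single module, denote the kernel and the cokernel of $\kappa-1$ by $\Sol(L)=\Sol^0(L)$ and $\Sol^1(L)$. There are exact sequences
\begin{equation}\label{eq:ses}
0\to\Sol^1(H^{i-1}L)\to\cH^i\SOL(L)\to\Sol^0(H^iL)\to0.
\end{equation}
On a locally nilpotent module, $\kappa-1$ is bijective. So $\SOL$ kills complexes with locally nilpotent cohomology. Applying it after $\iota$, we obtain a triangulated functor $\SOL\colon D(\QCrys_X)\to D(X_{\FRP})$. It commutes with direct sums, and it can be computed on any complex of Cartier modules representing the given object.
\end{construction}

\begin{remark}\label{rem:amp}
Suppose we know that $\SOL$ kills no nonzero crystal. If $\SOL(L)$ is a sheaf in degree $0$, then \eqref{eq:ses} shows that $H^iL=0$ for $i\neq-1,0$.
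\end{remark}

The forgetful functor from $\Cart_X$ to quasi-coherent sheaves has the exact left adjoint
\[ TM=\bigoplus_{k\ge0}\sigma^k_*M, \]
on which $\kappa$ is the shift. Summing the components of $\ul{TM}=\bigoplus_k\ul M$ gives
\begin{equation}\label{eq:free}
\SOL(TM)\simeq\ul M[-1].
\end{equation}
Every Cartier module has the standard functorial resolution
\begin{equation}\label{eq:res}
0\to T\sigma_*L\to TL\to L\to0.
\end{equation}
Its first map sends $x\in\sigma_*L$ to $x$ in degree $1$ minus $\kappa(x)$ in degree $0$.

\subsection{Finitely presented Cartier modules}

A Cartier module is \emph{finitely generated} if it is a quotient of some $TM$ with $M$ coherent. It is \emph{finitely presented} if it is the cokernel of a morphism $TM'\to TM$ with $M,M'$ coherent. These agree with the categorical notions, since such $TM$ are finitely presented generators of $\Cart_X$. The next lemma adapts the familiar proof of coherence for tensor algebras; compare \cite{Eme08} for twisted polynomial rings.

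\begin{definition}
A \emph{good filtration} on $L$ is an exhaustive chain $L_0\subset L_1\subset\cdots$ of coherent subsheaves such that $\kappa L_k\subset L_{k+1}$ for $k\ge0$, and $\kappa\colon\sigma_*(L_k/L_{k-1})\to L_{k+1}/L_k$ is bijective for $k\ge1$.
\end{definition}

A good filtration remains good when its first terms are discarded, and it satisfies
\begin{equation}\label{eq:preimage}
\kappa^{-1}(L_k)=\sigma_*L_{k-1}\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:good}
A Cartier module is finitely presented if and only if it has a good filtration. In that case its finitely generated submodules are finitely presented, and
\[ \SOL(L)\simeq\bigl[\,\ul{L_0}\xrightarrow{\ \kappa-1\ }\ul{L_1}\,\bigr]. \]
\end{lemma}
\begin{proof}
Let $L$ have a good filtration. The subcomplexes $[T\sigma_*L_k\to TL_{k+1}]$ exhaust the resolution \eqref{eq:res}. On their successive quotients the differential is $-T(\kappa)$, which is bijective. Hence $0\to T\sigma_*L_0\to TL_1\to L\to0$ is exact and $L$ is finitely presented. The same argument for the subcomplexes $[\ul{L_k}\to\ul{L_{k+1}}]$ gives the formula for $\SOL(L)$.

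Let $L'\subset L$ be a finitely generated submodule. After reindexing, it is generated by $N_0=L'\cap L_0$. Put $N_{k+1}=N_0+\kappa N_k$, so that $L'=\bigcup N_k$. We claim that $N_j\cap L_k\subset N_k$ for all $j,k$. This is clear if $j=0$ or $k=0$. Otherwise write a local section of $N_j\cap L_k$ as $x+\kappa(y)$ with $x\in N_0$ and $y\in\sigma_*N_{j-1}$. By \eqref{eq:preimage}, $y\in\sigma_*(N_{j-1}\cap L_{k-1})$, and the claim follows by induction on $j$.

Thus $N_k=L'\cap L_k$. The maps $\sigma_*(N_k/N_{k-1})\to N_{k+1}/N_k$ are surjective by the definition of $N_k$, and injective because the filtration is induced from $L$. So $L'$ has a good filtration, and so does $L/L'$. As the degree filtration on $TM$ is good for coherent $M$, every finitely presented module has a good filtration.
\end{proof}

The lemma says that $\Cart_X$ is locally coherent. Its coherent nilpotent objects form a Serre subcategory of the finitely presented ones, and their filtered colimits are the locally nilpotent modules. The quotient of a locally coherent category by a localizing subcategory of this form is again locally coherent, and its finitely presented objects are the images of the finitely presented objects (\cite[\S2]{Her97}, \cite[\S2]{Kra97}). So these images form an abelian subcategory $\Crys^{\fp}_X\subset\QCrys_X$, closed under extensions. An epimorphism onto a finitely presented crystal remains an epimorphism after composition with a suitable map from a finitely presented crystal. By the usual criterion,
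\begin{equation}\label{eq:fpff}
D^b(\Crys_X^{\fp})\longrightarrow D(\QCrys_X)\quad\text{is fully faithful.}
\end{equation}

\subsection{Expanding subsheaves}

\begin{definition}
A coherent subsheaf $E$ of a Cartier module $L$ is \emph{expanding} if $E\subset\kappa E$. We write $L^+$ for the sum of all expanding subsheaves.
\end{definition}

If $E$ and $E'$ are expanding, so are $E+E'$ and $\kappa E$. Hence $L^+$ is a directed union of expanding subsheaves, and it is a Cartier submodule with $\kappa L^+=L^+$.

\begin{lemma}\label{lem:plus}
We have $\Sol^1(L^+)=0$ and $(L/L^+)^+=0$.
\end{lemma}
\begin{proof}
For the first statement we use the splitting idea of \cite[\S3.3]{BR26}. We may assume $X$ affine. Let $E$ be expanding and choose a surjection $\pi\colon Q=(W_n\cO_X)^m\to E$. Since $E\subset\kappa E$, there is a linear map $\tau\colon Q\to\sigma_*Q$ with $\kappa\circ\sigma_*\pi\circ\tau=\pi$. On $X_{\FRP}$ this gives
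\[ (\kappa-1)\,\pi\tau=\pi\,(1-\tau). \]
The endomorphism $1-\tau$ of $\ul Q$ preserves the $\Ver$-filtration. On each graded piece it has the form $y\mapsto y-Ay^{(q)}$ for a matrix $A$. This is an \'etale endomorphism of the group scheme $\bG_a^m$, hence an \'etale cover. So $1-\tau$ is surjective, and $\ul E\subset(\kappa-1)\ul{L^+}$.

For the second statement, lift an expanding subsheaf of $L/L^+$ to a coherent $E\subset L$. Then $E\subset\kappa E+E'$ for some expanding $E'$. So $E+E'$ is expanding, and $E\subset L^+$.
\end{proof}

\begin{lemma}\label{lem:krull}
Let $L$ have a good filtration, and suppose $L^+=0$. Then $L_1\cap\kappa^eL=0$ for $e\gg0$.
\end{lemma}
\begin{proof}
The coherent sheaves $M_e=L_1\cap\kappa^eL$ decrease, and \eqref{eq:preimage} gives $M_{e+1}\subset\kappa M_e$. Their supports stabilize to a closed set $Z$. Suppose that $Z$ is not empty, and let $\eta$ be a generic point of $Z$. For large $e$ the stalks $(M_e)_\eta$ are nonzero and of finite length, so they stabilize. We obtain $E=M_e$ with $0\ne E_\eta\subset(\kappa E)_\eta$.

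We now shrink $E$ by the squaring trick known from the theory of test elements. The annihilator $\cJ_1$ of $(E+\kappa E)/\kappa E$ is the unit ideal at $\eta$. Let $\cJ_2\subset W_n\cO_X$ be generated by the Teichm\"uller lifts of the local sections of $\cJ_1\cO_X$. It is a coherent ideal with the same radical as $\cJ_1$, so some power $\cJ$ of $\cJ_2$ lies in $\cJ_1$. As $\sigma[a]=[a]^q$, we have $\sigma(\cJ)\subset\cJ^2$. Therefore
\[ \cJ^2E\subset\cJ\cdot\kappa E\subset\kappa(\cJ^2E). \]
So $\cJ^2E$ is expanding and nonzero at $\eta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $L$ be a finitely presented Cartier module. Then $L^+$ and $L/L^+$ are finitely presented, and
\[ \Sol^0(L)\simeq\SOL(L^+),\qquad\Sol^1(L)\simeq\SOL(L/L^+)[1]. \]
Moreover, $\Sol^1(L)$ is a subsheaf of $\ul M$ for some coherent $M$.
\end{proposition}
\begin{proof}
Choose a good filtration. From $\kappa L^+=L^+$ and \eqref{eq:preimage} we get $L^+\cap L_k\subset\kappa(L^+\cap L_{k-1})$ for $k\ge1$. So $L^+$ is generated by $L^+\cap L_0$. By Lemma \ref{lem:good}, both $L^+$ and $L/L^+$ are finitely presented.

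By Lemma \ref{lem:plus} and the long exact sequence, it remains to treat the case $L^+=0$, where we must show that $\Sol^0(L)=0$ and that $\Sol^1(L)$ embeds in some $\ul M$. Take $e$ as in Lemma \ref{lem:krull} and put $N=L/\kappa^eL$. This Cartier module is nilpotent, and it is coherent because $L_e$ surjects onto it. We have $L_0\subset L_1\subset N$, and $\kappa-1$ is an automorphism of $\ul N$. Hence $\kappa-1\colon\ul{L_0}\to\ul{L_1}$ is injective, and its cokernel embeds in
\[ \ul N/(\kappa-1)\ul{L_0}\ \cong\ \ul N/\ul{L_0}\ =\ \ul{N/L_0}. \]
We conclude by Lemma \ref{lem:good}.
\end{proof}

\section{The Riemann--Hilbert correspondence}

We write $\cE_X\subset D(X_{\FRP})$ for the essential image of $\SOL$. Once $\SOL$ is known to be fully faithful, $\cE_X$ is a triangulated subcategory closed under direct sums. It then contains every bounded below complex whose cohomology sheaves lie in $\cE_X$, since such a complex is the homotopy colimit of its truncations.

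\subsection{Rings with a $p$-basis}

Let $P$, $Y$ and $B$ be as in Section \ref{sec:breen}. The constructions of Section \ref{sec:defs} apply to Cartier modules over $(B,\sigma)$.

The right adjoint $\sigma^\flat=\Hom_B(\sigma_*B,-)$ of $\sigma_*$ is exact and commutes with colimits. A Cartier module $L$ is \emph{unit} if the adjoint $L\to\sigma^\flat L$ of $\kappa$ is bijective. Unit modules form a subcategory $\cU$ closed under kernels and colimits. The inclusion of $\cU$ has the usual exact left adjoint
\[ uL=\varinjlim_e\Hom_B(\sigma^e_*B,L), \]
with transition maps $f\mapsto\kappa\circ\sigma_*f$. The kernel and cokernel of $L\to\sigma^\flat L$ are killed by $\kappa$. So $L\to uL$ is a nil-isomorphism, and $u$ identifies the category of crystals over $B$ with $\cU$. The object $G=uTB$ satisfies $\Hom_\cU(G,L)=L$, so it is a compact projective generator of $\cU$.

\begin{proposition}\label{prop:regular}
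The functor $\SOL\colon D(\cU)\to D(Y_{\FRP})$ is fully faithful.
\end{proposition}
\begin{proof}
We must show that $\Hom(L',L[i])\to\Hom(\SOL L',\SOL L[i])$ is bijective for all $i$. For fixed $L$, the objects $L'$ with this property form a localizing subcategory. So we may take $L'=G$. By \eqref{eq:res}, we may take $L=uTN$ for a complex $N$ of $B$-modules. By \eqref{eq:free}, the map in question is then
\[ H^i(uTN)\longrightarrow\Hom(\ul B,\ul N[i]). \]
Neither side changes if we replace $N$ by $\tau_{\le i}N$ and then by $H^i(N)[-i]$. For the right side, this follows from Proposition \ref{prop:breen} and Lemma \ref{lem:post} with $d=0$. So we may assume that $N$ is a module and $i=0$.

An element of $uTN$ given by $f\colon\sigma^e_*B\to\sigma^k_*N$ corresponds to the morphism of crystals
\[ TB\hookleftarrow T\sigma^e_*B\longrightarrow TN. \]
On $\Sol^1$ this induces $\ul f\colon\ul B\to\ul N$. Thus our map is the bijection of Proposition \ref{prop:breen}.
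\end{proof}

\subsection{Affine schemes}

Call $X$ \emph{small} if $X=\Spec P/\mathfrak a$ with $P$ as in Section \ref{sec:breen}. Every Noetherian $F$-finite ring is a quotient of a regular one \cite[Remark 13.6]{Gab04}, which we may tensor with $\bF_q$. A regular $F$-finite ring locally has a finite $p$-basis. So in general $X$ has a finite cover by small open subschemes.

In this subsection $X$ is small. Let $i\colon X\to Y$ be the inclusion, $A=W_n(P/\mathfrak a)$ and $J=\ker(B\to A)$. Let $\cU_J\subset\cU$ consist of the $J$-power torsion modules, and let $D_J(\cU)\subset D(\cU)$ consist of the complexes with cohomology in $\cU_J$. The following is a form of Kashiwara's equivalence.

\begin{proposition}\label{prop:kashiwara}
Restriction of scalars followed by $u$ induces an equivalence $D(\QCrys_X)\simeq D_J(\cU)$. Under it, $i_*\SOL$ corresponds to the functor of Proposition \ref{prop:regular}.
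\end{proposition}
\begin{proof}
The ring $A$ is finite over $B$, and $\sigma^n(A)\subset B/J$. We also have $\sigma^e(J)\subset J^m$ for each $m$ and $e\gg0$. Indeed, for $a\in\mathfrak a$ and large $e$,
\[ \sigma^e\Ver^l[a]=[a]^m\,\Ver^l[a^{q^e-mp^l}], \]
and $\sigma^n$ maps $[a]$ into $J$ and $W_nP$ into $B$.

Let $L$ be a $J$-power torsion Cartier module over $B$. Make $\Hom_B(A,L)$ a Cartier module over $A$ by $(\kappa\varphi)(a)=\kappa(\varphi(\sigma a))$. We claim that evaluation at $1$ is a nil-isomorphism $\Hom_B(A,L)\to L$. Its kernel is killed by $\kappa^n$. If $M\subset L$ is a finitely generated $B$-submodule, then $J\cdot\kappa^eM\subset\kappa^e(\sigma^e(J)M)=0$ for $e\gg0$. If $x\in L$ is killed by $J$, then $\kappa^n(x)$ is the value at $1$ of the $B$-linear map $a\mapsto\kappa^n(\sigma^n(a)x)$. So the cokernel is locally nilpotent, which proves the claim.

If $L$ is a Cartier module over $A$, the natural map $L\to\Hom_B(A,L)$ is a section of the evaluation, so it is a nil-isomorphism too. Hence restriction of scalars and $\Hom_B(A,-)$ become inverse equivalences after inverting nil-isomorphisms. The functor $\Gamma_J$ of $J$-power torsion commutes with $\sigma^\flat$, because $J$ and $\sigma(J)B$ have the same radical. Thus $u$ preserves $J$-power torsion modules, and $\QCrys_X\simeq\cU_J$. It also follows that $\Gamma_J$ is right adjoint to the inclusion $\cU_J\subset\cU$.

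Let $I$ be a K-injective complex of injective objects of $\cU$ with cohomology in $\cU_J$. Its terms are injective $B$-modules, since $uT$ is exact. So $\Gamma_JI$ is quasi-isomorphic to the tensor product of $I$ with the extended \v Cech complex on a finite set of generators of $J$. As $I[1/f]$ is acyclic for $f\in J$, the map $\Gamma_JI\to I$ is a quasi-isomorphism. Thus the counit of the adjunction between $D(\cU_J)\to D_J(\cU)$ and $R\Gamma_J$ is an isomorphism. The former functor is conservative, so it is an equivalence.

The last assertion holds because $L\otimes_BB(S)=L\otimes_AW_n(S/\mathfrak aS)$ for any $A$-module $L$ and any $\Spec S\in Y_{\FRP}$.
\end{proof}

\begin{corollary}\label{cor:small}
If $X$ is small, then $\SOL\colon D(\QCrys_X)\to D(X_{\FRP})$ is fully faithful. If all cohomology sheaves of $K\in D(X_{\FRP})$ lie in $\cE_X$, then so does $K$.
\end{corollary}
\begin{proof}
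The first statement follows from Propositions \ref{prop:regular} and \ref{prop:kashiwara}, as $i_*$ is fully faithful.

By Brown representability \cite{Nee96}, the functor of Proposition \ref{prop:regular} has a right adjoint $\Phi$. It satisfies $H^a(\Phi K')=\Hom(\ul B,K'[a+1])$. Put $K'=i_*K$. Each $\cH^bK'$ is of the form $\SOL(L)$, where $L\in D(\cU)$ has cohomology in degrees $-1$ and $0$ by Remark \ref{rem:amp}. Hence $\Ext^a(\ul B,\cH^bK')=H^{a-1}(L)$ vanishes for $a>1$. By \eqref{eq:aff}, so does $H^a(V,\cH^bK')$ for affine $V$.

Lemma \ref{lem:post} now shows that $\Phi(\tau_{\le b}K')$ lives in degrees $\le b$. So $\SOL\Phi(\tau_{\le b}K')$ lives in degrees $\le b+1$. On the other hand $\tau_{>b}K\in\cE_X$. Therefore $\Phi(\tau_{>b}K')$ lies in $D_J(\cU)$, and the counit is an isomorphism for $\tau_{>b}K'$. Letting $b\to-\infty$, we find that $\Phi K'\in D_J(\cU)$ and $\SOL\Phi K'\cong K'$. By Proposition \ref{prop:kashiwara}, $K\in\cE_X$.
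\end{proof}

\subsection{The main result}

Let $j\colon U\to X$ be an open immersion. Restriction of crystals $j^*$ is exact and commutes with $\SOL$. Its right adjoint sends $L$ to the crystal of $j_*\iota L$, and we denote the derived functor by $Rj_*$.

\begin{lemma}\label{lem:open}
For $L\in D(\QCrys_U)$, the base change map $\SOL(Rj_*L)\to Rj_*\SOL(L)$ is an isomorphism.
\end{lemma}
\begin{proof}
Represent $L$ by a K-injective complex of injective crystals and apply $\iota$. We get a complex $I$ of injective Cartier modules, and $j_*I$ represents $Rj_*L$. It suffices to show that $\ul{j_*I}\to Rj_*\ul I$ is an isomorphism.

Since $T$ is exact, each $I^k$ is an injective quasi-coherent sheaf on a Noetherian scheme, so $R^aj_*I^k=0$ for $a>0$. Let $V\in X_{\FRP}$ be affine and $V_U=V\times_XU$. By flat base change, $\ul{I^k}(V_U)=\ul{j_*I^k}(V)$ and $H^a(V_U,\ul{I^k})=0$ for $a>0$. The scheme $V_U$ is quasi-compact and separated. By \eqref{eq:aff}, the alternating \v Cech complex of a finite affine cover computes $R\Gamma(V_U,\ul I)$. It is bounded in the \v Cech direction, so $R\Gamma(V_U,\ul I)=\ul{j_*I}(V)$, as required.
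\end{proof}

\begin{theorem}[First half of Theorem \ref{A}]\label{thm:ff}
The functor $\SOL\colon D(\QCrys_X)\to D(X_{\FRP})$ is fully faithful. If all cohomology sheaves of $K\in D(X_{\FRP})$ lie in $\cE_X$, then so does $K$.
\end{theorem}
\begin{proof}
Choose a cover by small open subschemes $j_a\colon U_a\to X$, $1\le a\le m$. Local nilpotence can be checked on this cover, so $\SOL$ is conservative by Corollary \ref{cor:small}.

For $K\in D(X_{\FRP})$, put $K_0=K$ and let $K_a$ be a cone of $K_{a-1}\to Rj_{a*}(K_{a-1}|_{U_a})$. By induction, $K_a$ vanishes on $U_1\cup\dots\cup U_a$. In particular $K_m=0$. Perform the same construction on $L\in D(\QCrys_X)$. By Lemma \ref{lem:open} we get $\SOL(L_m)=0$, hence $L_m=0$.

So $D(\QCrys_X)$ is generated, as a triangulated category, by objects of the form $Rj_{a*}L'$. For morphisms into such an object, full faithfulness follows from adjunction, Lemma \ref{lem:open} and Corollary \ref{cor:small}.

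Now let $K$ be as in the statement. By Corollary \ref{cor:small}, $K|_{U_b}\in\cE_{U_b}$ for all $b$. If $K_{a-1}$ has this property, then $Rj_{a*}(K_{a-1}|_{U_a})\in\cE_X$ by Lemma \ref{lem:open}, and so $K_a$ has the property too. Thus all the objects $Rj_{a*}(K_{a-1}|_{U_a})$ lie in $\cE_X$. As $K_m=0$, we conclude that $K\in\cE_X$.
\end{proof}

\subsection{Kato's category and the essential image}

Recall that $D_0(X)$ is the smallest strictly full triangulated subcategory of $D(X_{\FRP})$ containing $\ul M$ for all coherent $M$.

\begin{theorem}[Theorem \ref{B}]\label{thm:D0}
The functor $\SOL$ induces an equivalence $D^b(\Crys^{\fp}_X)\simeq D_0(X)$. A bounded complex lies in $D_0(X)$ if and only if its cohomology sheaves are unipotent.
\end{theorem}
\begin{proof}
By \eqref{eq:fpff} and Theorem \ref{thm:ff}, the image of $D^b(\Crys^{\fp}_X)$ is a full triangulated subcategory. It contains $D_0(X)$ by \eqref{eq:free}, and it is contained in $D_0(X)$ by Lemma \ref{lem:good}. This proves the first statement.

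By Proposition \ref{prop:torsion}, $\Sol^0(L)$ and $\Sol^1(L)$ lie in $D_0(X)$ for every finitely presented $L$. So \eqref{eq:ses} shows that the cohomology sheaves of any object of $D_0(X)$ lie in $D_0(X)$. In particular, the sheaves in $D_0(X)$ are closed under kernels, cokernels and extensions, and they include the unipotent sheaves. It remains to show that every sheaf $\cG\in D_0(X)$ is unipotent.

By Remark \ref{rem:amp}, $\cG\cong\SOL[L^{-1}\to L^0]$ for a two-term complex of finitely presented crystals. Pulling back along an epimorphism $TM\to L^0$ with $M$ coherent, we may assume $L^0=TM$. Since $\Sol^0(TM)=0$, the long exact sequence gives an injection $\cG\to\Sol^1(L^{-1})$. By Proposition \ref{prop:torsion}, $\cG$ embeds in $\ul{M'}$ for some coherent $M'$. The sheaf $\ul{M'}/\cG$ lies in $D_0(X)$, so it embeds in some $\ul{M''}$ in the same way. Then $\cG=\ker(\ul{M'}\to\ul{M''})$.
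\end{proof}

\begin{theorem}[Second half of Theorem \ref{A}]\label{thm:image}
A complex $K\in D(X_{\FRP})$ lies in $\cE_X$ if and only if its cohomology sheaves are ind-unipotent.
\end{theorem}
\begin{proof}
Let $L$ be a complex of Cartier modules. The sheaf $\cH^i\SOL(L)$ depends only on the terms of $L$ in degrees $i-2,\dots,i+1$, so we may assume that $L$ is a bounded complex. It is then a filtered colimit of bounded complexes of finitely presented modules. As $\cH^i\SOL$ commutes with filtered colimits of complexes, $\cH^i\SOL(L)$ is ind-unipotent by Theorem \ref{thm:D0}.

For the converse, by Theorem \ref{thm:ff} it suffices to show that a filtered colimit $\varinjlim\cG_\alpha$ of unipotent sheaves lies in $\cE_X$. Filtered colimits are exact, so it is resolved by the bar complex
\[ \cdots\longrightarrow\bigoplus_{\alpha_0\to\alpha_1}\cG_{\alpha_0}\longrightarrow\bigoplus_{\alpha_0}\cG_{\alpha_0}. \]
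The terms lie in $\cE_X$ by Theorem \ref{thm:D0}. The complex is the homotopy colimit of its bounded stupid truncations, so it lies in $\cE_X$ as well.
\end{proof}

\begin{corollary}[Corollary \ref{C}]\label{cor:ind}
The functor $\Sol$ is exact and fully faithful on $\IndCrys_X$. It induces fully faithful functors from $D^b(\IndCrys_X)$ and $D^b(\Crys_X)$ to $D(X_{\FRP})$.
\end{corollary}
\begin{proof}
If $L$ is coherent, then $L/L^+$ is nilpotent, by Lemma \ref{lem:krull} applied to the constant filtration. So $\Sol^1(L)=0$ by Lemma \ref{lem:plus}. Hence $\SOL\simeq\Sol$ on $\IndCrys_X$, and the first statement follows from Theorem \ref{thm:ff}.

The functor $D^b(\Crys_X)\to D^b(\IndCrys_X)$ is fully faithful by the criterion used for \eqref{eq:fpff}. It remains to show that $\Ext^i_{\QCrys}(M,I)=0$ for $i>0$, when $M\in\IndCrys_X$ and $I$ is injective in $\IndCrys_X$. Represent $M$ by an ind-coherent module, and $I$ by an injective object of the category of ind-coherent modules that has no nonzero locally nilpotent submodule. Injective ind-coherent Cartier modules are injective as $W_n\cO_X$-modules \cite[Proposition 4.2.4]{Bau25}. So \eqref{eq:res} gives $\Ext^i_{\Cart}(M,I)=0$ for $i\ge2$.

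This also holds for $i=1$, because ind-coherent modules are closed under extensions. To see the latter, let $L'\subset L$ with $L'$ and $L/L'$ ind-coherent. Any coherent subsheaf of $L$ lies in a coherent $E$ whose image in $L/L'$ is stable under $\kappa$. Then $\kappa E\subset E+E'$ for a coherent Cartier submodule $E'\subset L'$, and $E+E'$ is stable under $\kappa$.

In particular, $\Ext^i_{\Cart}(N,I)=0$ for all $i\ge0$ and all locally nilpotent $N$. So the terms of a minimal injective resolution of $I$ in $\Cart_X$ have no nonzero locally nilpotent submodules. This resolution therefore also computes $\Ext$ in $\QCrys_X$, and the vanishing follows.
\end{proof}

\section{Failure without $F$-finiteness}\label{sec:counter}

In this section $n=r=1$ and $k=\bF_p(t_1,t_2,\dots)$. The category $\Crys_k$ is the quotient of the finite-dimensional Cartier modules by the nilpotent ones. For such a module $L$, the subspace $\kappa^eL$ is expanding for $e\gg0$. The proof of Lemma \ref{lem:plus} then shows that $\Sol^1(L)=0$. So $\Sol$ is exact on $\Crys_k$.

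Every element of a relatively perfect $k$-algebra $S$ is uniquely a finite sum $s=\sum_\alpha t^\alpha s_\alpha^p$, where the monomials $t^\alpha$ have exponents less than $p$. Let $\kappa(s)$ be the coefficient $s_\alpha$ for $t^\alpha=1$, and let $\lambda_m(s)$ be the one for $t^\alpha=t_m$. Put $M=(k,\kappa)$ and $\nu=\Sol(M)$.

\begin{theorem}[Theorem \ref{D}]\label{thm:counter}
The map $\Ext^1_{\Crys_k}(M,M)\to\Ext^1(\nu,\nu)$ is not surjective.
\end{theorem}
\begin{proof}
For each $s$, almost all $\lambda_m(s)$ vanish. So we have endomorphisms of the sheaf $\cO$
\[ \psi=\sum_{m\ge1}\lambda_m,\qquad\phi=\sum_{m\ge1}\psi^m\circ\lambda_m. \]
Let $\xi\in\Ext^1(\nu,\nu)$ be the pullback of $0\to\nu\to\cO\xrightarrow{\kappa-1}\cO\to0$ along $\phi|_\nu$. Its connecting map
\[ \nu(S)\longrightarrow H^1(\Spec S,\nu)=S/(\kappa-1)S \]
is induced by $\phi$.

Suppose that $\xi$ comes from $\Crys_k$. We first show that the connecting map is then also induced by a $k$-linear map $\phi_0\colon F^e_*k\to k$, for some $e\geq1$. The module $M$ is simple and not nilpotent. So after dividing by a nilpotent submodule and pulling back, the extension is given by an exact sequence of Cartier modules $0\to E'\to E\to M\to0$, together with a nil-isomorphism $g\colon\kappa^{e-1}E'\to M$ for some $e\ge1$. Choose a $k$-linear section $h\colon M\to E$ and put $\delta=\kappa h-h\kappa\colon F_*M\to E'$. The connecting map sends $x$ to the class of $\delta(x)$, which is also the class of $\kappa^{e-1}\delta(x)$. So $\phi_0=g\kappa^{e-1}\delta$ has the required property. On $S$ it satisfies $\phi_0(as^{p^e})=\phi_0(a)s$ for $a\in k$ and $s\in S$.

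We now construct a point at which $\phi$ and $\phi_0$ have different classes. Put $v=t_e\prod_{0<a<e}t_1^{p^a}$. Choose $j>e$ such that $\phi_0(1)$ and the $\phi_0(v^{p^a})$ for $0\le a<e$ lie in $k_0=\bF_p(t_i:i\ne j)$. Put
\[ w=v\,t_j^{p^e},\qquad x=\sum_{a\ge0}w^{p^a}\in t_jk_0[[t_j]],\qquad S=k(x)\subset k_0((t_j)). \]
Then $x=x^p+w$, so $S$ is finite separable over $k$. As $w$ is $t_e$ times a $p$-th power, we have $\kappa(x)=x$, and $\lambda_m(x)=0$ for $m\ne e$. Thus $x\in\nu(S)$ and
\[ \phi(x)=\psi^e\lambda_e(w)=\psi(t_j)=1. \]
On the other hand $x=x^{p^e}+\sum_{a<e}v^{p^a}(t_j^{p^a})^{p^e}$, so
\[ \phi_0(x)=\phi_0(1)\,x+\sum_{a<e}\phi_0(v^{p^a})\,t_j^{p^a}\ \in\ t_jk_0[[t_j]]. \]

By assumption, $\phi(x)-\phi_0(x)\in(\kappa-1)S$. The constant term map $S\subset k_0((t_j))\to k_0$ commutes with $\kappa$, as one sees from the expansion $s=\sum t^\alpha s_\alpha^p$. Hence $1=(\kappa-1)y$ for some $y\in k_0$. Take constant terms successively in the finitely many variables occurring in $y$. This gives $1\in(\kappa-1)\bF_p=0$, a contradiction.
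\end{proof}

\begin{thebibliography}{Eme08}

\bibitem[Bau25]{Bau25} J.~Baudin, \emph{Duality between $W_n$-Cartier crystals and $\mathbb Z/p^n\mathbb Z$-perverse sheaves}, arXiv:2506.13346.

\bibitem[BR26]{BR26} J.~Baudin and K.~R\"ulling, \emph{Cartier crystals and dual-constructible $p$-torsion complexes}, arXiv:2609.20287.

\bibitem[BS24]{BS24} A.~Bertapelle and T.~Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem[BL19]{BL19} B.~Bhatt and J.~Lurie, \emph{A Riemann--Hilbert correspondence in positive characteristic}, Camb. J. Math. \textbf{7} (2019).

\bibitem[BB11]{BB11} M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011).

\bibitem[BP09]{BP09} G.~B\"ockle and R.~Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics \textbf{9}, 2009.

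\bibitem[Bre81]{Bre81} L.~Breen, \emph{Extensions du groupe additif sur le site parfait}, Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[Eme08]{Eme08} M.~Emerton, \emph{On a class of coherent rings, with applications to the smooth representation theory of $\mathrm{GL}_2(\mathbb Q_p)$ in characteristic $p$}, preprint, 2008.

\bibitem[EK04]{EK04} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).

\bibitem[FLS94]{FLS94} V.~Franjou, J.~Lannes and L.~Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994).

\bibitem[Gab04]{Gab04} O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Her97]{Her97} I.~Herzog, \emph{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. \textbf{74} (1997).

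\bibitem[Kat82]{Kat82} K.~Kato, \emph{A generalization of local class field theory by using $K$-groups. III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982).

\bibitem[Kat86]{Kat86} K.~Kato, \emph{Duality theories for the $p$-primary \'etale cohomology. I}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

\bibitem[Kat87]{Kat87} K.~Kato, \emph{Duality theories for $p$-primary \'etale cohomology. II}, Compositio Math. \textbf{63} (1987).

\bibitem[Kra97]{Kra97} H.~Krause, \emph{The spectrum of a locally coherent category}, J. Pure Appl. Algebra \textbf{114} (1997).

\bibitem[Mat22]{Mat22} A.~Mathew, \emph{The mod $p$ Riemann--Hilbert correspondence and the perfect site}, arXiv:2205.11657.

\bibitem[Nee96]{Nee96} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996).

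\bibitem[SS17]{SS17} S.~Sam and A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Suz22]{Suz22} T.~Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

\end{thebibliography}
\end{document}
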